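\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{array}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\Isom}{Isom}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\tB}{\mathrm{B}}
\newcommand{\Hy}{\mathbf H}
\newcommand{\GG}{\mathbf G}
\newcommand{\tG}{\widetilde{\mathbf G}}
\newcommand{\MM}{\mathbf M}
\newcommand{\bs}{\backslash}
\newcommand{\step}[1]{\medskip\noindent\emph{#1.}}

\begin{document}

\begin{abstract}
We give a short proof of Emery's theorem that a compact arithmetic
hyperbolic manifold of dimension $n>5$ cannot have Euler characteristic
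$\pm2$. The proof uses neither the classification of maximal lattices,
nor tables of class numbers, nor machine computation of zeta values. It
also covers nonorientable manifolds.
\end{abstract}

\title[Hyperbolic manifolds of Euler characteristic two]{A short proof of
Emery's theorem on hyperbolic manifolds of Euler characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Main result and discussion}
\label{intro}

\subsection{Small hyperbolic manifolds}

Write $\Hy^n$ for real hyperbolic space of dimension $n$. In this note a
\emph{compact arithmetic hyperbolic $n$-manifold} is a quotient
$M=\Gamma\bs\Hy^n$ by a torsion-free cocompact arithmetic lattice
$\Gamma\subset\Isom(\Hy^n)$. We do not require $M$ to be orientable. For
even $n$, the Gauss--Bonnet theorem makes $|\chi(M)|$ a measure of the
volume of $M$, and the least value it could take on a compact orientable
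manifold is $2$. We reprove that this value does not occur above
dimension four.

\begin{theorem}
\label{thm:main}
If $M$ is a compact arithmetic hyperbolic manifold of dimension $n>5$,
then $|\chi(M)|\neq2$. More precisely, $|\chi(M)|>2$ when $n$ is even.
\end{theorem}

For orientable $M$ this is the main theorem of Emery \cite{Eme14}. As he
points out, the range $n>10$ is a consequence of Belolipetsky's
determination of the smallest arithmetic orbifolds \cite{Belo04}. For
$n=6,8,10$ there are compact arithmetic orbifolds with $|\chi|<2$, so a
volume estimate for orbifolds is not enough. Compactness matters: Everitt,
Ratcliffe and Tschantz constructed cusped hyperbolic $6$-manifolds with
$\chi=-1$ \cite{ERT12}.

\subsection{Homology spheres}

An even-dimensional rational homology sphere has Euler characteristic $2$.
Theorem~\ref{thm:main} therefore rules out arithmetic hyperbolic rational
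homology spheres in all even dimensions $n\ge6$, which was the motivation
for \cite{Eme14}.

\subsection{Comparison with the earlier proof}

We keep the strategy of \cite{Eme14}, which goes back to Prasad and Yeung
(see \cite[Sections 2 and 4]{PraYeu12}). Prasad's volume formula
\cite{Pra89} leaves finitely many fields of definition, and each of them is
excluded by an odd prime in the numerator of a zeta value. The
simplification lies in how this is carried out.

\begin{enumerate}
\item Emery passes to a maximal lattice, and uses the classification of
maximal types and an index bound from \cite{BorPra89}. We keep the given
lattice and count its spinor norms. The only thing we then need to know
about a nontrivial local factor is that it is an integer greater than $1$.
One formula shows this in every rank, in place of a table and its case by
case inspection.

\item Emery uses an analytic bound for the class number, looks up the class
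numbers of the surviving fields, and then repeats the estimate. We use
Minkowski's bound, in a form that cancels against the factor $\zeta_k(2)$ of
the volume formula. This gives a single inequality for all degrees, and no
class number has to be known.

\item Emery computes $24$ zeta values numerically and certifies them by a
bound on denominators. We need one value for each of eight fields. Each
comes from a sum of at most eight terms, written out below.
\end{enumerate}

The individual tools are not new. The count of spinor norms is a direct
version, for type $\tB_r$, of the cohomological argument of Rohlfs
\cite{Roh79} and Borel--Prasad \cite{BorPra89}; compare
\cite[Section 4.1]{PraYeu12}. Our formula for the local factors condenses
entries of the tables in \cite{Belo04,Eme14}, and the integrality of such
factors is stated for general groups in \cite[Section 2.5]{PraYeu12}.
Bounding a class number by counting ideals of small norm is classical (see
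\cite[Section 6]{Len92}), and the weights we use for the count are Rankin's
trick. The role of the numerator of $\zeta_k(-3)$ is noted in the last
remark of \cite{Eme14}, in connection with Belolipetsky's work on dimension
four.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

Closed manifolds of odd dimension have $\chi=0$, so we take $n=2r$ with
$r\ge3$. For a lattice $\Gamma$, possibly with torsion, $\chi(\Gamma)\in\Q$
denotes Wall's Euler characteristic. It is multiplicative in the index, and
for torsion-free cocompact $\Gamma$ it is the nonzero integer
$\chi(\Gamma\bs\Hy^n)$. The theorem thus follows from the next statement.
We use \cite{Tits79} as our reference for Bruhat--Tits theory.

\begin{prop}
\label{prop:main}
Let $r\ge3$ and let $\Gamma\subset\Isom(\Hy^{2r})$ be a cocompact arithmetic
lattice. If $|\chi(\Gamma)|\le2$, then the numerator of $\chi(\Gamma)$ is
divisible by a prime $\ell\ge11$.
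\end{prop}

\begin{proof}
In even dimension every arithmetic lattice comes from a quadratic form (see
\cite[Section 2.1]{Belo04}). That is, there are a totally real number field
$k\subset\R$ and a quadratic form $Q$ over $k$, of signature $(n,1)$ and
definite at the other real places, such that $\Gamma$ is commensurable with
$\GG(\cO_k)$, where $\GG=\SO(Q)$. Here $\Isom(\Hy^n)=\PO(n,1)$ is identified
with $\GG(\R)$, which is possible because $n+1$ is odd. Since $\GG$ is
adjoint, $\Gamma\subset\GG(k)$ \cite[Proposition 1.2]{BorPra89}.

Let $d$, $D$ and $h$ be the degree, discriminant and class number of $k$,
and put $\delta=D^{1/d}$. An indefinite rational form in five or more
variables is isotropic, so cocompactness forces $d\ge2$.

\step{Step 1. The volume formula}
Let $\phi\colon\tG=\Spin(Q)\to\GG$ be the simply connected cover. The spinor
norm $\theta\colon\GG(k)\to H^1(k,\mu_2)=k^\times/k^{\times2}$ has kernel
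$\phi(\tG(k))$. As $\Gamma$ is finitely generated, $\Theta=\theta(\Gamma)$
is a finite $2$-group.

At each finite place $v$ the group $\Gamma$ is bounded in $\GG(k_v)$, so it
fixes a point $x_v$ of the building \cite[2.3]{Tits79}. For almost all $v$
we have $\Gamma\subset\GG(\cO_v)$, and we take for $x_v$ the hyperspecial
vertex fixed by $\GG(\cO_v)$. The stabilizers $P_v\subset\tG(k_v)$ of the
points $x_v$ form a coherent collection of parahoric subgroups
\cite[3.5.2]{Tits79}. Put $\Lambda=\tG(k)\cap\prod_vP_v$, and let $T$ be the
finite set of places where $P_v$ is not hyperspecial.

An element of $\Gamma$ with trivial spinor norm lifts to an element of
$\tG(k)$ that fixes every $x_v$, and hence lies in $\Lambda$. So the lattice
$\Gamma\cap\ker\theta$ is a subgroup of $\phi(\Lambda)$, of some finite index
$m$, and
\[
 |\Theta|\,\chi(\Gamma)=m\,\chi(\phi(\Lambda))=2m\,\chi(\Lambda).
\]
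Prasad's formula (\cite[Theorem 3.7]{Pra89}, \cite[Section 4.2]{BorPra89})
states that
\[
 |\chi(\Lambda)|=2\,D^{r^2+r/2}\,C(r)^d\prod_{j=1}^r\zeta_k(2j)
 \prod_{v\in T}\lambda(P_v),
 \qquad C(r)=\prod_{j=1}^r\frac{(2j-1)!}{(2\pi)^{2j}},
\]
with local factors $\lambda(P_v)$ that we recall in Step 2. Writing
$\lambda=\prod_{v\in T}\lambda(P_v)$ and applying the functional equation of
$\zeta_k$, we obtain
\begin{align}
 |\chi(\Gamma)|
 &=\frac{4m\lambda}{|\Theta|}\,D^{r^2+r/2}\,C(r)^d\prod_{j=1}^r\zeta_k(2j)
 \label{eq:size}\\
 &=\frac{4m\lambda}{2^{rd}\,|\Theta|}\,\prod_{j=1}^r|\zeta_k(1-2j)|.
 \label{eq:rational}
\end{align}

\step{Step 2. For $v\in T$, the factor $\lambda(P_v)$ is an integer $\ge2$}
Let $\F_q$ be the residue field at $v$ and $p$ its characteristic. A
parahoric subgroup $P\subset\tG(k_v)$ has a reductive quotient $\MM_P$ over
$\F_q$, which is connected of absolute rank $r$. By definition
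\[
 \lambda(P)=q^{(\dim\MM_P-\dim\SO_{2r+1})/2}\,
 \frac{|\SO_{2r+1}(\F_q)|}{|\MM_P(\F_q)|}.
\]
The $p$-part of $|\MM_P(\F_q)|$ is $q^{(\dim\MM_P-r)/2}$, and likewise for
$\SO_{2r+1}$. So the powers of $p$ cancel:
\[
 \lambda(P)=\frac{\Pi_r}{|\MM_P(\F_q)|_{p'}},
 \qquad\text{where }\ \Pi_i=\prod_{j=1}^i(q^{2j}-1)
\]
and the subscript $p'$ denotes the part prime to $p$. If $P\subset P'$, then
$P$ is the preimage of a parabolic subgroup of $\MM_{P'}(\F_q)$ with Levi
factor $\MM_P(\F_q)$, whence $\lambda(P)=[P':P]\,\lambda(P')$. Since
hyperspecial subgroups have $\lambda(P)=1$, it is enough to treat a maximal
$P$ that is not hyperspecial.

The affine diagram of type $\tB_r$ is a chain $\alpha_2,\dots,\alpha_r$ with
two further nodes $\alpha_0,\alpha_1$ attached to $\alpha_2$. Frobenius acts
trivially if $\tG$ splits over $k_v$, in which case $\alpha_0$ and
$\alpha_1$ are hyperspecial. Otherwise it swaps $\alpha_0$ and $\alpha_1$.
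The diagram of $\MM_P$ is obtained by deleting one Frobenius orbit
\cite[3.5.2, 4.2, 4.3]{Tits79}. For our $P$ this orbit is $\{\alpha_i\}$
with $i\ge2$, or else $\{\alpha_0,\alpha_1\}$, in which case we set $i=1$.
In either case $\MM_P$ is isogenous to
$\SO^{\pm}_{2i}\times\SO_{2(r-i)+1}$, with the sign $+$ exactly when $\tG$
splits over $k_v$. Now $|\SO^\pm_{2i}(\F_q)|_{p'}=\Pi_i/(q^i\pm1)$, so
\[
 \lambda(P)=(q^i\pm1)\,\frac{\Pi_r}{\Pi_i\,\Pi_{r-i}}.
\]
The fraction counts the $i$-dimensional subspaces of $(\F_{q^2})^r$. It is
therefore an integer, greater than $1$ if $i<r$. If $i=r$, then
$\lambda(P)=q^r\pm1>1$. This proves the claim, and we conclude that
\begin{equation}
 \lambda\in\Z\qquad\text{and}\qquad\lambda\ge2^{\#T}.
 \label{eq:lambda}
\end{equation}

\step{Step 3. Counting spinor norms}
Let $E\subset k^\times/k^{\times2}$ be the group of classes with even
valuation at every finite place. For $x\in E$ write $(x)=\fa^2$. Sending $x$
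to the class of $\fa$ is a homomorphism to the class group with kernel
$\cO_k^\times/\cO_k^{\times2}$, so $|E|\le2^dh$.

If $v\notin T$, the stabilizer of $x_v$ in $\GG(k_v)$ is the group of
$\cO_v$-points of a semisimple model of $\GG$ \cite[3.8.1]{Tits79}. On this
group the spinor norm takes values in
$H^1_{\mathrm{fppf}}(\cO_v,\mu_2)=\cO_v^\times/\cO_v^{\times2}$. The elements
of $\Theta$ thus have even valuation outside $T$, and
$[\Theta:\Theta\cap E]\le2^{\#T}$. Moreover, since $d\ge2$, there is a real
place where $Q$ is definite. Spinor norms are positive there, so
$-1\notin\Theta$ and $\Theta\cap E$ is a proper subgroup of $E$. Hence
$|\Theta|\le2^{\#T+d-1}h$.

By Minkowski's theorem every ideal class contains an integral ideal of norm
at most $d!\,d^{-d}\sqrt D$, which is at most $B=2^{1-d}\sqrt D$. Therefore
\[
 h\le\sum_{\mathrm N\fa\le B}1
  \le\sum_{\fa}\Bigl(\frac{B}{\mathrm N\fa}\Bigr)^2
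  =4^{1-d}D\,\zeta_k(2).
\]
Together with \eqref{eq:lambda} this gives
$|\Theta|\le2^{1-d}\lambda D\,\zeta_k(2)$. Substituting in \eqref{eq:size},
and using $m\ge1$ and $\zeta_k(2j)>1$, we find
\begin{equation}
 |\chi(\Gamma)|>2\,F_r(\delta)^d,
 \qquad\text{where }\ F_r(\delta)=2\,C(r)\,\delta^{\,r^2+r/2-1}.
 \label{eq:bound}
\end{equation}

\step{Step 4. Eight fields}
Assume from now on that $|\chi(\Gamma)|\le2$, so that $F_r(\delta)<1$. The
function $F_r$ is increasing, and
\begin{align*}
 F_3(4.8)&>(3.8\cdot10^{-7})(2.9\cdot10^{6})>1,\\
 F_5(\sqrt8)&>(2.9\cdot10^{-12})(9\cdot10^{11})>1,\\
 F_7(\sqrt5)&>(1.3\cdot10^{-15})(9\cdot10^{17})>1.
\end{align*}
These three inequalities persist as $r$ grows. Indeed, the quotient
\[
 F_{r+1}(\delta)/F_r(\delta)=(2r+1)!\,\delta^{2r+3/2}/(2\pi)^{2r+2}
\]
increases with both $r\ge3$ and $\delta\ge1$, and it exceeds $100$ at
$(r,\delta)=(3,4.8)$ and at $(5,\sqrt5)$.

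The first inequality gives $\delta<4.8$. By Odlyzko's unconditional bound, a
totally real field of degree $d\ge4$ has $\delta>5$ (\cite{Odl90}; see also
\cite[Section 1.1]{Voi08}). The only totally real cubic fields with
$D<4.8^3<111$ are $\Q(\cos\frac{2\pi}7)$ and $\Q(\cos\frac{2\pi}9)$, with
$D=49$ and $81$ \cite[Table B.4]{Coh93}. So $k$ is one of these two, or is
quadratic with $D\in\{5,8,12,13,17,21\}$. The other two inequalities now
give
\begin{equation}
 r\le6\ \text{ if }D=5,\qquad r\le4\ \text{ otherwise}.
 \label{eq:rank}
\end{equation}

\step{Step 5. A prime in the numerator}
All eight fields are abelian. Hence
$\zeta_k(1-2j)=\prod_\psi L(1-2j,\psi)$, where $\psi$ runs over the
primitive Dirichlet characters of $k$, all of which are even. If $\psi$ has
conductor $f$, then
\begin{equation}
 L(1-2j,\psi)=-\frac{f^{2j-1}}{2j}\sum_{a=1}^f\psi(a)\,B_{2j}(a/f),
 \label{eq:L}
\end{equation}
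where $B_{2j}$ is the Bernoulli polynomial \cite[Chapter 4]{Was97}. By the
von Staudt--Clausen theorem, no prime greater than $2j+1$ occurs in the
denominators of the coefficients of $B_{2j}$. Consequently the numbers
$\zeta_k(-1),\dots,\zeta_k(1-2r)$ are $\ell$-integral for each prime
$\ell>2r+1$ that does not divide $D$. In \eqref{eq:rational}, $m$ and
$\lambda$ are integers and $|\Theta|$ is a power of $2$. So it only remains
to find such a prime $\ell\ge11$ in the numerator of one of these zeta
values.

In terms of $y=x(1-x)$ we have
\[
 B_4(x)=y^2-\tfrac1{30},\qquad B_6(x)=-y^3-\tfrac12y^2+\tfrac1{42}.
\]
For $\psi\ne1$ the constant terms do not contribute to \eqref{eq:L}, and the
terms $a$ and $f-a$ are equal.

Suppose that $D=5$. Then \eqref{eq:L} gives
\[
 L(-5,\psi)=\frac{(2\cdot4^3+25\cdot4^2)-(2\cdot6^3+25\cdot6^2)}{30}
 =-\frac{134}{5}.
\]
As $\zeta(-5)=-1/252$, we get $\zeta_k(-5)=67/630$. This value occurs in
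\eqref{eq:rational} because $r\ge3$, and by \eqref{eq:rank} we can take
$\ell=67$.

For the other seven fields we use $\zeta(-3)=1/120$ and \eqref{eq:L} to write
\[
 \zeta_k(-3)=\frac1{120}\prod_{\psi\ne1}\frac{-S(\psi)}{2f},
 \qquad S(\psi)=\sum_{0<a<f/2}\psi(a)\,\bigl(a(f-a)\bigr)^2.
\]
These sums are evaluated in Table~\ref{tab:sums}. In each row the numerator
of $\zeta_k(-3)$ has a prime factor $\ell\ge11$ that does not divide $D$, and
$\ell>2r+1$ by \eqref{eq:rank}.
\end{proof}

\begin{table}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cclcc}
$D$ & $f$ & $\prod_{\psi\ne1}S(\psi)$ & $\zeta_k(-3)$ & $\ell$\\ \hline
8  & 8  & $7^2-15^2=-176$ & $11/120$ & 11\\
12 & 12 & $11^2-35^2=-1104$ & $23/60$ & 23\\
13 & 13 & $12^2-22^2+30^2+36^2-40^2-42^2=-1508$ & $29/60$ & 29\\
17 & 17 & $16^2+30^2-42^2+52^2-60^2-66^2-70^2+72^2=-5576$ & $41/30$ & 41\\
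21 & 21 & $20^2-38^2+68^2+80^2-104^2-110^2=-12936$ & $77/30$ & 11\\
49 & 7  & $|6^2+10^2\omega+12^2\omega^2|^2=8848$ & $79/210$ & 79\\
81 & 9  & $|8^2+14^2\omega+20^2\omega^2|^2=85968$ & $199/90$ & 199\\[6pt]
\end{tabular}
\caption{The value $\zeta_k(-3)$; here $\omega=e^{2\pi\sqrt{-1}/3}$}
\label{tab:sums}
\end{table}

\begin{rmk}
Emery deduces his theorem from the stronger fact that no cocompact
arithmetic lattice in $\Spin(n,1)$, $n>4$, has Euler characteristic $1/N$
with $N\in\Z$. This also follows from Proposition~\ref{prop:main}, since $n$
would be even and the image of the lattice in $\Isom(\Hy^n)$ would have Euler
characteristic $1/N$ or $2/N$.
\end{rmk}

\begin{rmk}
Like the proof in \cite{Eme14}, ours does not extend to $n=4$. For
$k=\Q(\sqrt5)$ the prime $67$ first appears in $\zeta_k(-5)$, whereas
$\zeta_k(-1)\zeta_k(-3)=1/1800$.
\end{rmk}

\begin{thebibliography}{99}

\bibitem{Belo04}
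M.~Belolipetsky, \emph{On volumes of arithmetic quotients of
$\mathrm{SO}(1,n)$}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{3}
(2004), 749--770; Addendum, ibid. \textbf{6} (2007), 263--268.

\bibitem{BorPra89}
A.~Borel and G.~Prasad, \emph{Finiteness theorems for discrete subgroups of
bounded covolume in semi-simple groups}, Publ. Math. IH\'ES \textbf{69}
(1989), 119--171.

\bibitem{Coh93}
H.~Cohen, \emph{A course in computational algebraic number theory}, Graduate
Texts in Mathematics 138, Springer, 1993.

\bibitem{Eme14}
V.~Emery, \emph{On compact hyperbolic manifolds of Euler characteristic two},
Algebr. Geom. Topol. \textbf{14} (2014), 853--861; arXiv:1304.3509.

\bibitem{ERT12}
B.~Everitt, J.~G. Ratcliffe and S.~T. Tschantz, \emph{Right-angled Coxeter
polytopes, hyperbolic six-manifolds, and a problem of Siegel}, Math. Ann.
\textbf{354} (2012), 871--905.

\bibitem{Len92}
H.~W. Lenstra, Jr., \emph{Algorithms in algebraic number theory}, Bull. Amer.
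Math. Soc. \textbf{26} (1992), 211--244.

\bibitem{Odl90}
A.~M. Odlyzko, \emph{Bounds for discriminants and related estimates for class
numbers, regulators and zeros of zeta functions: a survey of recent results},
S\'em. Th\'eor. Nombres Bordeaux (2) \textbf{2} (1990), 119--141.

\bibitem{Pra89}
G.~Prasad, \emph{Volumes of $S$-arithmetic quotients of semi-simple groups},
Publ. Math. IH\'ES \textbf{69} (1989), 91--117.

\bibitem{PraYeu12}
G.~Prasad and S.-K. Yeung, \emph{Nonexistence of arithmetic fake compact
Hermitian symmetric spaces of type other than $A_n$ $(n\le4)$}, J. Math. Soc.
Japan \textbf{64} (2012), 683--731; arXiv:0807.2077.

\bibitem{Roh79}
J.~Rohlfs, \emph{Die maximalen arithmetisch definierten Untergruppen
zerfallender einfacher Gruppen}, Math. Ann. \textbf{244} (1979), 219--231.

\bibitem{Tits79}
J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math.
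\textbf{33}, Part 1, Amer. Math. Soc., 1979, 29--69.

\bibitem{Voi08}
J.~Voight, \emph{Enumeration of totally real number fields of bounded root
discriminant}, Algorithmic number theory (ANTS VIII), Lecture Notes in
Comput. Sci. 5011, Springer, 2008, 268--281.

\bibitem{Was97}
L.~C. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Graduate
Texts in Mathematics 83, Springer, 1997.

\end{thebibliography}

\end{document}
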